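\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\z}{\mathbf{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\bch}{\bar{\chi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
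\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Blow-up configurations of the perturbed Yamabe flow]{Blow-up configurations of the perturbed Yamabe flow:\\ clusters, absence of towers, and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Yamabe flow with a linear perturbation $h$ on a closed manifold of dimension $N\ge3$. For $N\ge5$, Kim and Musso constructed solutions that blow up in infinite time at distinct points where $h>0$. Apart from borderline cases, we determine in every dimension which configurations of points, counted with multiplicity, occur as blow-up limits, and we describe every solution with such a limit. If $N\ge4$, any number of bubbles can collide at any points where $h>0$, but they never form a tower. If $N\ge5$, a collision forces the slower rate $t^{-(N-2)/(2N)}$. If $N=3$, collisions are impossible and the criterion involves the Green's function. We also treat blow-up on top of a nondegenerate positive steady state, which requires $N\ge6$.
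\end{abstract}
\maketitle

\section{Introduction}
\subsection{History}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N\ge3$ with scalar curvature $S$, and let $h\in C^2(M)$. We put
\[p=\frac{N+2}{N-2},\qquad a=\frac{N-2}{2},\qquad V=\frac{N-2}{4(N-1)}(S+h),\qquad L=-\Delta_g+V,\]
and always assume that $L$ is coercive. This paper concerns positive classical solutions of
\begin{equation}\label{eq:flow}
\pa_tu^p=u^p-Lu\quad\text{on }M\times(0,T).
\end{equation}

For $h=0$ this is a normalization of the Yamabe flow, which does not bubble when the positive mass theorem holds \cite{Ye,SS,Br,Br2}. Kim and Musso \cite{KM} found that an arbitrarily small $h$ changes this. They proved by gluing that if $N\ge5$ and $z_1,\dots,z_k$ are \emph{distinct} points with $h(z_i)>0$, then some solution develops one bubble of size $\simeq t^{-1/2}$ at each $z_i$. (Their time variable differs from ours by the factor $p(N-1)$, and their hypothesis $Y_h>0$ is the coercivity of $L$.) In \cite[Remark 1.4]{KM} they asked whether there are clustering solutions, bubble towers, or solutions that blow up in finite time.

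Recently, Chen and Ma \cite{CM} proved for $N\ge4$ that the normalized flow converges from all initial data if and only if $h\le0$. For $N=4$, they constructed a solution concentrating at one prescribed point where $h>0$. For $N=3$, they proved convergence when $h\le0$ or when the regular part of the Green's function is positive at every pole.

On Euclidean domains, Sire, Wei, and Zheng \cite{SWZ} constructed bubbling solutions of the corresponding equation, and Jin and Xiong \cite{JX} classified the one-bubble dynamics. For the critical heat equation, Kim and Merle \cite{KMe} classified several multi-bubble regimes under the assumption that the bubbles do not collide. Clusters and towers both occur for perturbed elliptic Yamabe equations \cite{RV,Pr}, and ancient Yamabe flows can form towers \cite{DdPS}.

\subsection{Main theorems}
Let $W(y)=\alpha_N(1+|y|^2)^{-a}$ with $\alpha_N=(N(N-2))^{a/2}$, and $\m=\int_{\R^N}W^{p+1}$. Fix a symmetric function $\rho\simeq d$ on $M\times M$ which equals the distance $d$ near the diagonal and has $\rho^2$ smooth. The \emph{bubbles} are
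\[B_{\mu,\xi}=\alpha_N\Big(\frac{\mu}{\mu^2+\rho(\cdot,\xi)^2}\Big)^a,\qquad U_{\mu,\xi}=L^{-1}B_{\mu,\xi}^p.\]
Let $G$ be the Green's function of $L$. If $N=3$, then $H=G-(4\pi\rho)^{-1}$ is continuous. For a tuple $\z$ of distinct points we then let $\M(\z)$ be the matrix with diagonal entries $H(z_i,z_i)$ and off-diagonal entries $G(z_i,z_j)$.

\begin{defn}
Let $k\ge1$ and $\z=(z_1,\dots,z_k)\in M^k$, \emph{repetitions being allowed}.
\begin{itemize}
\item[-] If $N\ge4$, we call $\z$ \emph{admissible} if $h(z_i)>0$ for all $i$, and \emph{nondegenerate} if $h(z_i)\ne0$ for all $i$.
\item[-] If $N=3$, we call $\z$ \emph{admissible} if the $z_i$ are distinct and $\M(\z)$ is negative definite. We call it \emph{nondegenerate} if, for each sub-tuple $\z'$ of distinct points, the largest eigenvalue of $\M(\z')$ is not $0$.
\end{itemize}
A global solution $u$ \emph{blows up at} $\z$ if, as $t\to\infty$,
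\begin{equation}\label{eq:meas}
u(t)^{p+1}dv_g\rightharpoonup\m\sum_{i=1}^k\delta_{z_i}.
\end{equation}
\end{defn}
\noindent Every admissible tuple is nondegenerate.

\begin{thm}\label{thm:main}
Let $N\ge3$ and let $\z$ be nondegenerate. Then \eqref{eq:flow} has a solution that blows up at $\z$ if and only if $\z$ is admissible.
\end{thm}

The next theorem describes all such solutions.

\begin{thm}\label{thm:class}
Let $\z$ be nondegenerate, and let $u$ be a global solution for which \eqref{eq:meas} holds along some sequence $t_n\to\infty$. Then $\z$ is admissible, $u$ blows up at $\z$, and there are $C^1$ functions $\mu_i(t)\to0$ and $\xi_i(t)\to z_i$ such that
\begin{equation}\label{eq:ptw}
u(t)=(1+o(1))\sum_{i=1}^kU_{\mu_i(t),\xi_i(t)}\quad\text{uniformly on }M.
\end{equation}
Moreover, the following hold as $t\to\infty$.
\begin{enumerate}
\item If $N=3$, then $t\mu_i\to y_i^2$, where $y$ is the unique positive solution of $y_i(\M(\z)y)_i=-\frac{15}{512}$, $1\le i\le k$.
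\item If $N=4$ and the points are distinct, then $(t\log t)\mu_i^2\to\frac{12}{5h(z_i)}$. If $N\ge5$ and $z_i$ is not repeated, then
\[t\mu_i^2\to\frac{N(N^2-4)(N-4)}{8(N+1)h(z_i)}.\]
If $N\ge5$ and all the points are distinct, then also $d(\xi_i,z_i)=O(t^{-1})$.
\item If $N\ge4$, then $d(\xi_i,\xi_j)\ge t^{\frac1{2N}-o(1)}(\mu_i+\mu_j)$ for $i\ne j$.
\item If $N\ge5$ and some point is repeated, then
\[\max_i\mu_i\simeq t^{-\frac{N-2}{2N}},\qquad\max_{z_i=z_j}d(\xi_i,\xi_j)\simeq t^{-\frac{N-4}{2N}}.\]
If $N=4$, then always $\mu_i\ls t^{-1/4}(\log t)^{-3/4}$ and $d(\xi_i,z_i)\ls(\log t)^{-1/2}$.
\end{enumerate}
\end{thm}

We can also allow a nonzero weak limit.

\begin{thm}\label{thm:weak}
Let $u_\infty>0$ solve $Lu_\infty=u_\infty^p$, and assume that $L-pu_\infty^{p-1}$ has trivial kernel. Add $u_\infty^{p+1}dv_g$ to the right-hand side of \eqref{eq:meas}.
\begin{enumerate}
\item If $N\le5$, no global solution has such a limit along a sequence $t_n\to\infty$, for any $k\ge1$ and any $\z$.
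\item If $N\ge6$, Theorems \ref{thm:main} and \ref{thm:class} remain true, except that the bound $O(t^{-1})$ is not asserted. One adds $u_\infty$ to the sum in \eqref{eq:ptw}. When $N=6$, one also replaces $h$ by $h-10u_\infty$ in the definitions and in the rates.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) The theorems address the three questions of \cite{KM}. Clusters exist in all dimensions $N\ge4$, with arbitrary locations and multiplicities. Towers do not occur at nondegenerate configurations, by parts (1) and (3) of Theorem \ref{thm:class}. Finite-time blow-up never occurs, by a simple comparison argument (Lemma \ref{lem:flow}).

\smallskip\noindent(2) Every global solution that is bounded in $L^{p+1}$ along a sequence of times has, along a subsequence, a limit $u_\infty^{p+1}dv_g+\m\sum_{i=1}^k\delta_{z_i}$, where $k\ge0$ and $u_\infty\ge0$ is a steady state; see Section \ref{sec:class}. So the theorems cover all bubbling at bounded volume, up to the nondegeneracy of $\z$ and $u_\infty$.

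\smallskip\noindent(3) We do not treat degenerate $\z$ or $u_\infty$. For $N\ge4$, the former case includes the unperturbed flow, where the answer rests on the positive mass theorem. We also give no rate for the $o(1)$ in \eqref{eq:ptw}, obtain only upper bounds in (4) when $N=4$, and do not discuss the stability statement of \cite{KM}.
\end{rmk}

\subsection{Structure of the paper and comment on the proof}
We do not use gluing. For a positive function $u$, let
\[\phi=L^{-1}u^p,\qquad\Gamma=\|u-\phi\|,\qquad\mce(u)=\frac{p}{p+1}\int u^{p+1}-\frac12\|\phi\|^2,\]
where $\|\psi\|^2=\int\psi L\psi$. Then \eqref{eq:flow} reads $\phi_t=\phi-u$, and $\frac{d}{dt}\mce=-\Gamma^2$. This is the classical $H^{-1}$-gradient structure of nonlinear diffusion.

In Section \ref{sec:approx}, we expand the energy near sums of bubbles, following the methods of Aubin \cite{Au} and Bahri \cite{Ba}; see \cite{May} for their use in curvature flows.

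In Section \ref{sec:grad}, we prove the main estimate, which for $N\ge5$ is $\Gamma\gs(\max_i\mu_i)^{2+2/(N-2)}$. It holds uniformly as the bubbles collide, and it comes from dilating a suitable group of bubbles. It plays the role of the \L ojasiewicz--Simon inequality \cite{Si}. Inequalities of this kind near bubbles were proved for other functionals in \cite{MRS} and, with several interacting bubbles on Euclidean domains, in \cite{JXZ}.

In Section \ref{sec:mod}, we deduce a trapping lemma. In Section \ref{sec:exist}, we combine it with degree theory to steer the centers along a path that slowly approaches $\z$. In this way the shape of a cluster never has to be found. Sections \ref{sec:class} and \ref{sec:weak} contain the proofs of Theorems \ref{thm:class} and \ref{thm:weak}.

\subsection{Notations}
\noindent- $\la\cdot,\cdot\ra$ is the inner product of $\|\cdot\|$, and $\|\cdot\|_*\ls\|\cdot\|_{L^{(p+1)/p}}$ is the dual norm.

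\smallskip\noindent- $J(u)=\frac12\|u\|^2-\frac1{p+1}\int|u|^{p+1}$. For $u>0$ we have $J'(u)=\la u-\phi,\cdot\ra$ and, by Young's inequality,
\begin{equation}\label{eq:dual}
J(\phi)\le\mce(u)=J(u)-\tfrac12\Gamma^2.
\end{equation}

\noindent- $\omega(s)$ equals $s$ if $N=3$, $s^2\log(2+1/s)$ if $N=4$, and $s^2/(N-4)$ if $N\ge5$. Note that $\omega(s)/s$ is nondecreasing and $\omega(s)/s^2$ is nonincreasing.

\smallskip\noindent- $b=\int_{\R^N}W^p$, $A=\int_{\R^N}\frac{W^2}{1+|y|^2}$, $c_0=\frac{a^2A}{N-1}$, and $c_1=\frac{pa^2\m}{N+1}$. Evaluating Beta integrals gives
\begin{equation}\label{eq:const}
\frac{c_0}{c_1}=\frac{2(N+1)}{N(N^2-4)},\qquad\frac{b^2}{2c_1}=\frac{512}{15}\ \text{ if }N=3,\qquad c_0=\frac b5\ \text{ if }N=6.
\end{equation}

\noindent- Implicit constants depend only on $(M,g)$, $h$, and $\z$, unless a particular solution has been fixed.

\section{Approximate solutions}\label{sec:approx}
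\subsection{Bubbles and their interaction}
It is standard that $G\simeq d^{2-N}$ and $|\nabla G|\ls d^{1-N}$; see \cite{Au,DHR}. Write $G=c_N\rho^{2-N}+H$ with $c_N^{-1}=(N-2)|\mathbb S^{N-1}|$. Since $L_xH=O(d^{2-N})$, Green's representation formula gives
\begin{equation}\label{eq:H}
|H|\ls d^{3-N},\qquad|\nabla H|\ls d^{2-N}.
\end{equation}

For $\theta=(\mu,\xi)$ with $\mu\le1$, we write $B=B_\theta$, $U=U_\theta$, and $s=\mu+d(\cdot,\xi)$, so that $B\simeq\mu^as^{-2a}$. Let $D_0=\mu\pa_\mu$, and let $D_1,\dots,D_N$ be $\mu$ times the $\xi$-derivatives along a local orthonormal frame. If $D$ denotes any of them, then $|DB|+|D^2B|\ls B$. Given several parameters $\theta_i$, we use the subscript $i$ accordingly, write $D_{in}$ for $D_n$ acting on $\theta_i$, and set
\[s_{ij}=\mu_i+\mu_j+d(\xi_i,\xi_j),\qquad\vep_{ij}=\Big(\frac{\mu_i\mu_j}{s_{ij}^2}\Big)^a,\qquad I_{ij}=\la U_i,U_j\ra=\int B_i^pU_j\quad(i\ne j).\]

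\begin{lemma}\label{lem:kernel}
We have $U\simeq B$, $|DU|\ls B$, $|\nabla U|\ls B/s$, and $I_{ij}\simeq\vep_{ij}$. If $0\le\tau<1/a$ and $i,l\ne j$, then
\begin{equation}\label{eq:int}
\int s_jB_j^pB_i\ls\mu_j\vep_{ij},\qquad\int B_j^{p-\tau}B_l^\tau B_i\ls\vep_{jl}^\tau\vep_{ij}.
\end{equation}
\end{lemma}
\begin{proof}
Let $0\le\lambda<2$ and $r=2^m\mu_j$ with $m\ge0$. On the shell $\{r\le s_j<2r\}$ we have $B_j^p\simeq\mu_j^{a+2}r^{-N-2}$. Also,
\[\int_{\{s_j<2r\}}G(x,\cdot)(1+r/s_l)^\lambda\ls r^N(r+s_j(x))^{2-N}.\]
Summing over $m$, we get
\begin{equation}\label{eq:kernel}
L^{-1}\big[B_j^p(s_j/\mu_j)^\lambda(1+s_j/s_l)^\lambda\big]\ls B_j.
\end{equation}
The case $\lambda=0$ gives $U+|DU|\ls B$, and the same computation with $\nabla G$ bounds $\nabla U$. The first shell alone gives $U\gs B$.

Integration over $\{s_i<2\mu_i\}$ shows that $I_{ij}\gs\vep_{ij}$. For the upper bound, integrate separately over $\{s_j\ge s_{ij}/2\}$ and over its complement, on which $s_i\ge s_{ij}/2$.

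Since $s_{jl}\le s_j+s_l$, we have $B_l/B_j\ls\vep_{jl}(s_j/\mu_j)^{2a}(1+s_j/s_l)^{2a}$. Moreover, $\int fB_i\simeq\int B_i^pL^{-1}f$ for $f\ge0$. Hence \eqref{eq:int} follows from \eqref{eq:kernel} with $\lambda=1$ and $\lambda=2a\tau$.
\end{proof}

\begin{lemma}\label{lem:one}
We have $|U-B|+|D(U-B)|\ls\omega(s)B$, and $\|U-B\|\to0$ as $\mu\to0$. The function $F(\theta)=\mce(B_\theta)-\m/N$ satisfies $|\nabla_\xi F|\ls\omega(\mu)$ and, uniformly in $\xi$ as $\mu\to0$,
\begin{align}
(2a-D_0)F&=(c_0h(\xi)+o(1))\mu^2,\label{eq:F1}\\
F,\ \tfrac12D_0F&=(c_0h(\xi)+o(1))\,\omega(\mu)&&\text{if }N\ge4,\label{eq:F2}\\
F,\ D_0F&=-\big(\tfrac12b^2H(\xi,\xi)+o(1)\big)\mu&&\text{if }N=3.\label{eq:F3}
\end{align}
\end{lemma}
\begin{proof}
Let $f=LB-B^p$. In normal coordinates $y$ at $\xi$, we have $dv_g=(1-\frac16\mathrm{Ric}(y,y)+O(|y|^3))dy$ and
\[f=\Big(V+\frac{a\beta}{\mu^2+|y|^2}\Big)B,\qquad\beta=\Delta_g|y|^2-2N=-\tfrac23\mathrm{Ric}(y,y)+O(|y|^3).\]
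Away from $\xi$, $\mu^{-a}f$ is a $C^1$ function of $(\mu^2,x,\xi)$. Therefore
\[|f|\ls B,\qquad|(a-D_0)f|\ls\mu^2s^{-2}B,\qquad|D_nf|\ls\mu s^{-1}B\quad(n\ge1).\]
Since $B-U=L^{-1}f$ and $L^{-1}B\ls\omega(s)B$, the first two assertions follow. We also obtain
\begin{equation}\label{eq:Fsplit}
F=\frac1N\Big(\int B^{p+1}-\m\Big)+\frac12\int fB-\frac12\int fL^{-1}f.
\end{equation}
Each term has $\xi$-gradient $O(\int B^2)=O(\omega(\mu))$. For the first two, this is seen by writing the integrals in normal coordinates before differentiating. For the third, use the bound on $D_nf$.

Now apply $\mu^{-2}(2a-D_0)$ to \eqref{eq:Fsplit}. We use
\[(a-D_0)B=\frac{2a\mu^2}{\mu^2+\rho^2}B,\qquad\int_{\R^N}\frac{|y|^2W^2}{(1+|y|^2)^2}=\frac1{N(N-2)}\int_{\R^N}|y|^2W^{p+1}=\frac{NA}{2(N-1)}.\]
By dominated convergence, the first two terms tend to $-\frac{(N-4)(N-2)}{12(N-1)}SA$ and $(N-2)(V-\frac S6)A$, evaluated at $\xi$. Their sum is $c_0h(\xi)$. The third term is $O(\int s^{-2}\omega(s)B^2)=o(1)$. This proves \eqref{eq:F1}. Integrating $\pa_\mu(\mu^{-2a}F)=-(c_0h+o(1))\mu^{3-N}$ then gives \eqref{eq:F2}.

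If $N=3$, then $b=4\pi\alpha_3$ and $\mu^{-1/2}f\to-bL_xH(\cdot,\xi)$ in $L^2$. Thus $\mu^{-1/2}(B-U)\to-bH(\cdot,\xi)$ uniformly. Now \eqref{eq:F3} follows from \eqref{eq:F1} and the identity
\begin{equation}\label{eq:DF}
DF=\int(B-U)D(B^p).\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:two}
\textup{(i)} For $n\ge1$, $|(D_{i0}-a)I_{ij}|+|D_{in}I_{ij}|\ls\vep_{ij}\mu_i/s_{ij}$.

\noindent\textup{(ii)} If $d(\xi_i,\xi_j)\gs1$, then $I_{ij}=(b^2+o(1))(\mu_i\mu_j)^aG(\xi_i,\xi_j)$ as $\mu_i,\mu_j\to0$.

\noindent\textup{(iii)} Fix $\xi_*\in M$ and write $|x|=d(x,\xi_*)$. Let $X$ be the radial vector field $x^n\pa_n$ of normal coordinates at $\xi_*$, cut off at a fixed distance. Put $\mcx_i=D_{i0}+X(\xi_i)\cdot\nabla_{\xi_i}$. Then
\[|(\mcx_i+\mcx_j)I_{ij}|\ls(|\xi_i|+|\xi_j|+\mu_i+\mu_j)\vep_{ij}.\]
\end{lemma}
\begin{proof}
(i) We may assume $\mu_i\le s_{ij}/4$, so that $\mu_i^aU_j(\xi_i)\simeq\vep_{ij}$. Let $f$ be $(D_{i0}-a)B_i^p$ or $D_{in}B_i^p$. Then $|f|\ls B_i^p$ and $\int f=O(\mu_i^{a+1})$. By the gradient bound in Lemma \ref{lem:kernel},
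\[|U_j-U_j(\xi_i)|\ls\frac{s_i}{s_{ij}}(U_j+U_j(\xi_i)).\]
So the estimate for $\int fU_j$ follows from \eqref{eq:int} and $\int s_iB_i^p\ls\mu_i^{a+1}$.

(ii) This follows from $\mu^{-a}B^p\rightharpoonup b\,\delta_\xi$, since by \eqref{eq:int} the region $\{s_i\gs1\}$ contributes $o(\vep_{ij})$.

(iii) We have $\mathrm{div}X=N+O(|x|)$ and $(X_x+X_y)\rho^2=(2+O(|x|+|y|))\rho^2$. Together with \eqref{eq:H}, this yields
\[\mcx_iB_i^p=-\mathrm{div}(B_i^pX)+aB_i^p+O(|x|+|\xi_i|)B_i^p,\qquad(X_x+X_y+2a)G=O(|x|+|y|)G.\]
Insert these in $I_{ij}=\iint B_i^p(x)G(x,y)B_j^p(y)$ and integrate by parts. The main terms cancel. The remainder is bounded using $|x|\le|\xi_i|+s_i(x)$, $|y|\le|\xi_j|+s_j(y)$, and \eqref{eq:int}.
\end{proof}

\subsection{Expansion of the energy}
Fix $\z\in M^k$. For $\theta=(\theta_1,\dots,\theta_k)$, let
\begin{gather*}
\sigma=\sum_iU_i,\qquad Z_{in}=D_{in}\sigma,\qquad\mcf=\sum_iF(\theta_i)-\sum_{i<j}I_{ij},\\
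\bmu=\max_i\mu_i,\quad\omega_i=\omega(\mu_i),\quad\bom=\omega(\bmu),\quad\vep_i=\sum_{j\ne i}\vep_{ij},\quad\vep=\sum_i\vep_i,\quad\Lambda=\bom+\vep.
\end{gather*}
Let $\Theta_\delta$ be the set of $\theta$ such that $\bmu$, $\vep$, and all $d(\xi_i,z_i)$ are less than $\delta$. From now on $\delta$ is small, implicit constants do not depend on it, and $o(1)$ tends to $0$ with $\delta$. By Lemmas \ref{lem:kernel} and \ref{lem:one},
\begin{equation}\label{eq:gram}
\la U_i,U_j\ra=\m\mathbf 1_{i=j}+O(\Lambda),\quad\la U_i,Z_{jn}\ra=O(\Lambda),\quad\la Z_{im},Z_{jn}\ra=c_1\mathbf 1_{(i,m)=(j,n)}+O(\Lambda).
\end{equation}
We set $\gamma=\frac2{N-1}$ and $q=\min\{2,\frac{N+1}{N-2}\}$, so that $\gamma<1/a$ and $1+\gamma\le q<p$. The errors below are measured by
\begin{equation}\label{eq:R}
\begin{aligned}
\mcr&:=\bom^2+\vep^q\ls\Lambda^q,\\
\mcr_i&:=\mu_i\omega_i+(\bmu+\vep^\gamma)\vep_i+\mcr\ls(\bmu+\Lambda^\gamma)(\omega_i+\vep_i)+\Lambda^q.
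\end{aligned}
\end{equation}

\begin{prop}\label{prop:exp}
For $\theta\in\Theta_\delta$, we have
\begin{enumerate}
\item[(a)] $\|J'(\sigma)\|_*^2+\|J''(\sigma)Z_{in}\|_*^2\ls\mcr$;
\item[(b)] $J'(\sigma)Z_{in}=D_{in}\mcf+O(\mcr_i)$;
\item[(c)] $J(\sigma)=k\m/N+\mcf+O(\bmu\Lambda+\Lambda^{1+\gamma})$;
\item[(d)] $J''(\sigma)[w,w]\gs\|w\|^2$ if $w$ is orthogonal to all $U_i$ and $Z_{in}$. For every $w$,
\[\|w\|\ls\|J''(\sigma)w\|_*+\sum_{i,n}|\la w,Z_{in}\ra|.\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $U_{(1)}\ge U_{(2)}$ be the two largest of the values $U_j(x)$. By Lemma \ref{lem:one},
\begin{equation}\label{eq:err}
|L\sigma-\sigma^p|+|LZ_{in}-p\sigma^{p-1}Z_{in}|\ls\sum_j\omega(s_j)B_j^p+U_{(1)}^{p-1}U_{(2)}.
\end{equation}
Since $\omega(s_j)\le\omega_j(s_j/\mu_j)^2$, the sum has $L^{(p+1)/p}$-norm $O(\bom)$. Put $1+\tau=\frac{q(p+1)}{2p}$, so that $0\le\tau\le1/p$ and $\tau<1/a$. By \eqref{eq:int} with $l=i$,
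\[\int\big(U_{(1)}^{p-1}U_{(2)}\big)^{\frac{p+1}p}\le\int U_{(1)}^{p-\tau}U_{(2)}^{1+\tau}\ls\vep^{1+\tau}.\]
This proves (a).

(b) With $\Xi=\sigma^p-\sum_jU_j^p-pU_i^{p-1}\sum_{j\ne i}U_j$, we have
\[J'(\sigma)Z_{in}=\sum_j\int(B_j^p-U_j^p)Z_{in}-\sum_{j\ne i}p\int U_i^{p-1}Z_{in}U_j-\int\Xi Z_{in}.\]
By \eqref{eq:DF}, the term $j=i$ of the first sum equals $D_{in}F(\theta_i)$ up to an error $O(\int\omega(s_i)^2B_i^{p+1})=O(\mu_i\omega_i)$. Since $\omega(s)\ls s$, \eqref{eq:int} shows that the other terms of this sum are $O(\bmu\vep_{ij})$. For the same reason, the terms of the second sum are $D_{in}I_{ij}+O(\bmu\vep_{ij})$.

Where $U_{(1)}=U_i$, we have $|\Xi|U_i\ls\sum_{j\ne i}U_i^{p-\gamma}U_j^{1+\gamma}$. Where $U_{(1)}=U_j$ with $j\ne i$, we have $|\Xi|U_i\ls\sum_{l\ne j}U_j^{p-\gamma}U_l^\gamma U_i$. Thus $\int|\Xi|U_i\ls\vep^\gamma\vep_i$ by \eqref{eq:int}.

(c) In the same way,
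\[\int\sigma^{p+1}=\sum_i\int U_i^{p+1}+(p+1)\sum_{i\ne j}I_{ij}+O(\bmu\vep+\vep^{1+\gamma}).\]
Also, $J(U_i)-\mce(B_i)=O(\int B_i^{p-1}(U_i-B_i)^2)=O(\mu_i\omega_i)$.

(d) We recall the standard argument; cf.\ \cite{Ba,Br}. Take a sequence with $\delta\to0$ and $\|w\|=1$, where $w$ is orthogonal to all $U_i$ and $Z_{in}$. Rescale $w$ around the $i$-th bubble, and let $w^i\in\dot H^1(\R^N)$ be a weak limit. It is orthogonal to $W$ and to the derivatives of $W$ under dilations and translations. Hence $p\int W^{p-1}(w^i)^2\le\frac N{N+4}\int|\nabla w^i|^2$, by the spectrum of the Laplacian on $\mathbb S^N$. Since $\vep\to0$, we have $\sum_i\int|\nabla w^i|^2\le1$ and $\sigma^{p-1}-\sum_iB_i^{p-1}\to0$ in $L^{N/2}$. So $\limsup p\int\sigma^{p-1}w^2\le\frac N{N+4}$, which is the first claim.

By (a), $J''(\sigma)Z_{in}=o(1)$ and $J''(\sigma)U_i=(1-p)LU_i+o(1)$. For the second claim, write $w=w_\perp+w_U+w_Z$, where $w_U$ and $w_Z$ lie in the spans of the $U_i$ and the $Z_{in}$, and $w_\perp$ is orthogonal to both spans. Then test $J''(\sigma)w$ against $w_\perp-w_U$.
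\end{proof}

\section{The gradient inequality}\label{sec:grad}
We say that $u>0$ is \emph{$\delta$-close}, with parameter $\theta\in\Theta_\delta$, if $\psi:=\phi-\sigma$ satisfies $\|\psi\|<\delta$ and $\la\psi,Z_{in}\ra=0$ for all $i,n$. We write $e=\mce(u)-k\m/N$.

\begin{lemma}
If $u$ is $\delta$-close, then $\|\psi\|^2\ls\mcr+\Gamma^2$, and
\begin{gather}
\la u-\phi,Z_{in}\ra=D_{in}\mcf+O(\mcr_i+\Gamma^2),\label{eq:pair}\\
e=\mcf+O(\bmu\Lambda+\Lambda^{1+\gamma}+\Gamma^2),\label{eq:e}\\
\vep_i\ls\omega_i+\Lambda^q+\Gamma,\qquad\Lambda\ls\bom+\Gamma.\label{eq:eps}
\end{gather}
\end{lemma}
\begin{proof}
If $\Gamma$ exceeds a fixed small constant, all the claims are trivial; use \eqref{eq:dual} for \eqref{eq:e}. Otherwise $w=u-\sigma=\psi+(u-\phi)$ is small, and $|\la w,Z_{in}\ra|\ls\Gamma$. Write $J'(u)=J'(\sigma)+J''(\sigma)w-\mathcal N$. Then
\[\|\mathcal N\|_*\ls\|w\|^{\min\{2,p\}},\qquad|\mathcal N|\sigma\ls\sigma^{p-1}w^2+|w|^{p+1}.\]
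Parts (a) and (d) of Proposition \ref{prop:exp} give $\|w\|^2\ls\mcr+\Gamma^2$, which bounds $\psi$. Since $|Z_{in}|\ls\sigma$, parts (a)--(c) and \eqref{eq:dual} then give \eqref{eq:pair} and \eqref{eq:e}.

To prove \eqref{eq:eps}, order the bubbles so that $\mu_1\le\dots\le\mu_k$, as in \cite{Ba}. Lemma \ref{lem:two}(i) shows that
\begin{equation}\label{eq:sign}
D_{i0}I_{ij}=(a+o(1))I_{ij}\quad\text{if }\mu_i\le\mu_j\text{ or }z_i\ne z_j,
\end{equation}
because $\mu_i/s_{ij}=o(1)$ in both cases. So \eqref{eq:pair} with $n=0$ yields $\vep_i\ls\omega_i+\sum_{j<i}\vep_j+\Lambda^q+\Gamma$. Induction on $i$ gives the first inequality, and summation gives the second.
\end{proof}

For $N\ge4$, we put $\chi=\omega^{\frac{N-1}{N-2}}=\omega^{1+\frac1{2a}}$ and $\bch=\chi(\bmu)$.

\begin{prop}\label{prop:grad}
Let $\z$ be nondegenerate, and let $u$ be $\delta$-close with $|e|\le1$. If $N=3$, then $\Lambda+|e|\ls\Gamma$. If $N\ge4$, then
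\begin{equation}\label{eq:grad}
\Gamma\gs\bch,\qquad2ae=\sum_i(c_0h(z_i)+o(1))\mu_i^2+O(\Gamma).
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\Gamma\le1$.

\step{1} Let $N\ge4$. Since $\gamma>\frac1{2a}$ and $\bmu=o(\bom^{1/(2a)})$, \eqref{eq:eps} gives
\begin{equation}\label{eq:small}
\bmu\Lambda+\Lambda^{1+\gamma}\ls\Gamma+o(\bch).
\end{equation}
We claim that
\begin{equation}\label{eq:force}
\vep_{ij}\frac{\mu_i}{s_{ij}}\ls\Big(\frac{\mu_j}{\bmu}\Big)^{1/2}\bch+\Gamma+o(\bch).
\end{equation}
By \eqref{eq:eps} for the index $j$, either $\vep_{ij}\ls\Gamma+o(\bch)$ or $\vep_{ij}\ls\omega_j$. In the first case there is nothing to prove. In the second, the left-hand side equals $\vep_{ij}^{1+1/(2a)}(\mu_i/\mu_j)^{1/2}$, and it suffices to use $\omega_j\le\bom\mu_j/\bmu$.

\step{2} Suppose that the first claim in \eqref{eq:grad} fails. Then there is a sequence with $\delta\to0$ and $\Gamma=o(\bch)$. Along it, $\Lambda\ls\bom$, and $D_{in}\mcf=o(\bch)$ for all $i,n$ by \eqref{eq:pair} and \eqref{eq:small}.

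We may assume that $\mu_1=\bmu$. Put $r=\bmu\,\bom^{-1/(2a)}$, so that $\bmu\ll r\to0$. Pass to a subsequence along which all the ratios $\mu_i/\bmu$ and $d(\xi_i,\xi_1)/r$ converge in $[0,\infty]$, and let
\[\mca=\{i:\ \lim\mu_i/\bmu>0,\ \lim d(\xi_i,\xi_1)/r<\infty\}.\]
Then $1\in\mca$, and $z_i=z_1$ for $i\in\mca$. Let $\mcx=\sum_{i\in\mca}\mcx_i$, with $\mcx_i$ as in Lemma \ref{lem:two}(iii) for $\xi_*=\xi_1$. This is a combination of the $D_{in}$ with coefficients $O(r/\bmu)$. Hence
\begin{equation}\label{eq:X}
\mcx\mcf=o(\bch r/\bmu)=o(\bom).
\end{equation}

We now compute $\mcx\mcf$ term by term. If $i,j\in\mca$, then $\mcx I_{ij}=O(r\vep_{ij})=o(\bom)$ by Lemma \ref{lem:two}(iii). If $i\in\mca$ and $j\notin\mca$, Lemma \ref{lem:two}(i) gives $|\mcx I_{ij}|\ls\vep_{ij}(1+r/s_{ij})$, and there are two cases.
\begin{itemize}
\item[-] If $d(\xi_j,\xi_1)/r\to\infty$, then $r/s_{ij}\to0$ and $\vep_{ij}\le(\bmu/s_{ij})^{2a}=o(\bom)$.
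\item[-] If $\mu_j/\bmu\to0$, then $\vep_{ij}=o(\bom)$ by \eqref{eq:eps}, and $\vep_{ij}r/s_{ij}=o(\bch r/\bmu)=o(\bom)$ by \eqref{eq:force}.
\end{itemize}
So all the interaction terms are $o(\bom)$, and Lemma \ref{lem:one} yields
\[\mcx\mcf=2c_0h(z_1)\sum_{i\in\mca}\omega_i+o(\bom).\]
Since $h(z_1)\ne0$, this contradicts \eqref{eq:X}.

\step{3} Now that $\bch\ls\Gamma$, the quantities in \eqref{eq:small} and \eqref{eq:force} are $O(\Gamma)$. Thus $e=\mcf+O(\Gamma)$ and $D_{i0}\mcf=O(\Gamma)$. Moreover, by Lemma \ref{lem:two}(i),
\[2a\mcf-\sum_iD_{i0}\mcf=\sum_i(2a-D_0)F(\theta_i)+O(\Gamma).\]
The second claim in \eqref{eq:grad} follows from \eqref{eq:F1}.

\step{4} Let $N=3$. By \eqref{eq:e} and \eqref{eq:eps}, it is enough to show that $\bmu\ls\Gamma$. Otherwise there is a sequence with $\delta\to0$ and $\Gamma=o(\bmu)$, along which $(\mu_i/\bmu)^{1/2}\to x_i$. Let $\mca=\{i:x_i>0\}$. By \eqref{eq:eps}, $\vep_j=o(\bmu)$ for $j\notin\mca$, and $s_{ij}\gs1$ for distinct $i,j\in\mca$. So $\z'=(z_i)_{i\in\mca}$ consists of distinct points. Divide \eqref{eq:pair} by $\bmu$, and use \eqref{eq:F3} and Lemma \ref{lem:two}. In the limit, $\M(\z')$ annihilates the positive vector $(x_i)_{i\in\mca}$. By the Perron--Frobenius theorem its largest eigenvalue is $0$, a contradiction.
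\end{proof}

\section{The flow near sums of bubbles}\label{sec:mod}
For smooth positive initial data, standard parabolic theory gives a unique maximal positive solution of \eqref{eq:flow}, depending continuously on the data. It can be continued as long as it is bounded above and away from zero.

\begin{lemma}\label{lem:flow}
Let $u$ be a solution with maximal time $T$. Then $u\le C\exp(t/p)$, and $u_t\le Cu$ away from $t=0$. If $T<\infty$, then $\liminf_{t\to T}\|\phi\|=0$. If $T=\infty$ and $\mce(u(t))$ is bounded below, then $\Gamma\to0$.
\end{lemma}
\begin{proof}
The function $C\exp(t/p)L^{-1}1$ is a supersolution. Next, $R=u^{-p}Lu=1-pu_t/u$ solves
\[pR_t=u^{-p-1}\mathrm{div}(u^2\nabla R)+(p-1)R(R-1),\]
so $R\ge-C$ by the maximum principle. If $T<\infty$, it follows that $(L+C)u\ge0$, and hence $\min u\gs\int u$ by Green's representation formula. Therefore $\liminf\int u=0$, and so $\liminf\|\phi\|=0$.

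Finally, $\mce$ and $J=\mce+\frac12\Gamma^2$ are both nonincreasing. If $\mce$ is bounded below, both converge. Then $\Gamma^2$ is convergent and integrable, so it tends to $0$.
\end{proof}

Suppose that $u(t_0)$ is $\delta$-close. Let $\dot\theta_{in}$ denote the components of $\dot\theta$ in the frame $D_{in}$; thus $\dot\theta_{i0}=\dot\mu_i/\mu_i$. The conditions $\la\psi,Z_{in}\ra=0$ persist if and only if
\[\sum_{j,m}\big[\la Z_{jm},Z_{in}\ra-\la\psi,D_{jm}Z_{in}\ra\big]\dot\theta_{jm}=\la\phi-u,Z_{in}\ra.\]
By \eqref{eq:gram}, the matrix on the left is $c_1\mathrm{Id}+O(\Lambda+\|\psi\|)$. This ODE defines $\theta(t)$, continuously in the initial data, as long as $u(t)$ remains $\delta$-close. Using \eqref{eq:pair} and $\|\psi\|^2\ls\mcr+\Gamma^2$, we get
\begin{equation}\label{eq:mod}
|\dot\theta|+\|\psi_t\|\ls\Gamma,\qquad c_1\dot\theta_{in}=-D_{in}\mcf+O(\mcr_i+\Gamma^2).
\end{equation}
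In particular, $|\dot\xi_i|\ls\mu_i\Gamma$, and the logarithms of $\mu_i$, $\vep_{ij}$, and $\Lambda$ have derivatives $O(\Gamma)$. Put $\varkappa=\bmu+\vep+\|\psi\|$ and
\[\big(\Psi(e),\ \Upsilon(t)\big)=\begin{cases}\big(e,\ t^{-1}\big)&\text{if }N=3,\\ \big(|\log e|^{-1/2},\ t^{-1/2}(\log t)^{-3/2}\big)&\text{if }N=4,\\ \big(e^{\frac{N-4}{2(N-2)}},\ t^{-\frac{N-2}N}\big)&\text{if }N\ge5.\end{cases}\]

\begin{lemma}\label{lem:trap}
Let $\z$ be nondegenerate. Suppose that $u(t)$ is $\delta$-close and $0\le e(t)\le\frac12$ for $t\in[0,T]$. Then for $0\le t\le t'\le T$,
\begin{equation}\label{eq:trap}
|\varkappa(t)^4-\varkappa(t')^4|\ls e(t),\qquad d(\xi_i(t),\xi_i(t'))\ls\Psi(e(t)).
\end{equation}
For $4\le t\le T$, we also have $e(t)\ls\Upsilon(t)$ and $\varkappa(t)\ls t^{-1/8}$.
\end{lemma}
\begin{proof}
Proposition \ref{prop:grad} and \eqref{eq:eps} give $\bmu^3\ls\Gamma$ and $\Lambda\ls\Gamma^{2/3}$. As $\|\psi\|\ls\Lambda^{1/2}+\Gamma$, we get $\varkappa^3\ls\Gamma$. So $|\frac d{dt}\varkappa^4|\ls\Gamma^2=-\dot e$, which is the first estimate.

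If $N=3$, then $\bmu\Gamma\ls-\dot e$ and $\dot e\ls-e^2$. If $N\ge4$, \eqref{eq:grad} gives $e\ls\bmu^2+\Gamma$, and therefore $\Gamma\gs\chi(\max\{\bmu,\sqrt e\})$. Since $\mu/\chi(\mu)$ is decreasing, it follows that
\[\bmu\Gamma\ls-\dot e\,\frac{\sqrt e}{\chi(\sqrt e)},\qquad\dot e\ls-\chi(\sqrt e)^2.\]
In each case, integration gives the bounds on the centers and on $e$.

Finally, $\int_0^T\varkappa^6\ls1$, so $\varkappa^6\ls1/t$ somewhere in $[t/2,t]$. Hence $\varkappa(t)^4\ls t^{-2/3}+e(t/2)\ls t^{-1/2}$.
\end{proof}

\section{Existence part of Theorem \ref{thm:main}}\label{sec:exist}
Let $\z$ be admissible. Fix a small $\delta$. Choose a continuous path $\zeta:[0,\infty)\to M^k$ tending to $\z$, such that $d(\zeta_i,z_i)<\delta/2$ and
\begin{equation}\label{eq:path}
d(\zeta_i(T),\zeta_j(T))\ge\frac{c_\delta}{\log\log(T+10)}\quad\text{for }i\ne j,
\end{equation}
where $c_\delta>0$. If the $z_i$ are distinct, take $\zeta\equiv\z$. The number $\mu_*>0$ will be chosen last, and sufficiently small.

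\step{1: Initial data} Let $\xi\in M^k$ be such that $\theta=((\mu_*,\xi_i))_i\in\Theta_\delta$. By \eqref{eq:gram}, the span of all $U_j$ and $Z_{jn}$ contains unique functions $Y_i$ with $\la Y_i,U_j\ra=\mathbf 1_{i=j}$ and $\la Y_i,Z_{jn}\ra=0$. For $\alpha\in\R^k$ with $\|\sum_i\alpha_iY_i\|<\delta$, define
\[u(0)^p=v_0+v_1,\qquad v_0=L\sigma=\sum_iB_i^p,\qquad v_1=\sum_i\alpha_iLY_i=\frac1\m\sum_i\alpha_iB_i^p+o(|\alpha|)v_0.\]
Then $u(0)$ is smooth, positive, and $\delta$-close, with $\psi(0)=\sum_i\alpha_iY_i$. Let $P$ be the open set of these pairs $(\xi,\alpha)$. We claim that on $P$,
\begin{equation}\label{eq:init}
e(0)\le C\omega(\mu_*)-c(\vep+|\alpha|^2).
\end{equation}

We have $v_0\simeq\sigma^p$ and, by \eqref{eq:err} and \eqref{eq:int}, $Q:=\int\sigma^{1-p}(v_0-\sigma^p)^2=o(\Lambda)$. By Taylor's formula,
\[\mce(v_0^{1/p})-J(\sigma)=\int\Big(\frac p{p+1}v_0^{\frac{p+1}p}+\frac{\sigma^{p+1}}{p+1}-v_0\sigma\Big)=O(Q)\]
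and
\[\mce(u(0))-\mce(v_0^{1/p})=\int(v_0^{1/p}-\sigma)v_1+\frac1{2p}\int v_0^{\frac1p-1}v_1^2-\frac12\int v_1L^{-1}v_1+O(|\alpha|^3).\]
On the last right-hand side, the first integral is $O(|\alpha|Q^{1/2})$, and the other two are both $(\m^{-1}+o(1))|\alpha|^2$. Since $p>1$, \eqref{eq:init} follows from Proposition \ref{prop:exp}(c).

\step{2: A priori estimates} Consider triples $(T,\xi,\alpha)\in[0,\infty)\times P$ for which the solution exists and is $\delta$-close on $[0,T]$. Using normal coordinates at each $z_i$, define
\[\Phi(T,\xi,\alpha)=\big(\xi_i(T)-\zeta_i(T),\ \la\psi(T),U_i(T)\ra\big)_{i=1}^k\in\R^{(N+1)k}.\]
Suppose that $\Phi=0$ and $e(T)\ge0$. Then $e\ge0$ on $[0,T]$, so \eqref{eq:init} gives $e(0)\ls\mu_*$ and $\varkappa(0)\ls\mu_*^{1/2}$. By Lemma \ref{lem:trap}, for $t\in[0,T]$,
\begin{equation}\label{eq:apriori}
\varkappa(t)\le C\min\{\mu_*^{1/4},t^{-1/8}\},\qquad d(\xi_i(t),\zeta_i(T))\le C\Psi(e(t))\le\delta/4.
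\end{equation}

Next, we show that $\Phi=0$ and the first bound in \eqref{eq:apriori} imply the \emph{strict} inequality $e(T)>0$. At time $T$, $\psi$ is orthogonal to all $U_i$ and $Z_{in}$. By \eqref{eq:dual} and Proposition \ref{prop:exp},
\[e(T)\ge J(\sigma+\psi)-\frac{k\m}N\ge J(\sigma)-\frac{k\m}N-C\mcr\ge\mcf-o(\Lambda).\]
If $N\ge4$, then \eqref{eq:path} yields
\[\frac\vep\bom\ls\frac{(c_\delta^{-1}\log\log(T+10))^{N-2}}{\log(1/\bmu(T))}.\]
By \eqref{eq:apriori}, this tends to $0$ as $\mu_*\to0$, uniformly in $T$. So $\mcf\gs\Lambda$ by \eqref{eq:F2}. If $N=3$, then $\mcf=-\frac{b^2}2x\cdot\M(\z)x+o(\bmu)\gs\Lambda$, where $x_i=\mu_i^{1/2}$. In both cases $e(T)>0$.

\step{3: Degree} Let $\Omega$ be the set of the above triples for which $e(T)>0$. It is relatively open in $[0,\infty)\times P$, and $\Phi$ is continuous on it. We claim that the zero set of $\Phi$ in $\Omega\cap\{T\le T_1\}$ is compact for each $T_1$.

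Take a sequence of zeros converging to $(T,\xi,\alpha)$. By \eqref{eq:apriori} at $t=0$, we have $(\xi,\alpha)\in P$. By continuous dependence, the limiting solution satisfies $e\ge0$ and \eqref{eq:apriori} for as long as it exists, is $\delta$-close, and $t\le T$. Since $\int_0^t\Gamma\le(te(0))^{1/2}$, \eqref{eq:mod} keeps each $\mu_i$ away from $0$. Since $\|\phi\|\gs1$, Lemma \ref{lem:flow} shows that the solution can be continued. So it exists and is $\delta$-close on $[0,T]$, and $\Phi(T,\xi,\alpha)=0$. By Step 2, $e(T)>0$, which proves the claim.

Hence the Brouwer degree of $\Phi(T,\cdot)$ at $0$, on the slice of $\Omega$ at time $T$, does not depend on $T$. We have $\Phi(0,\xi,\alpha)=(\xi-\zeta(0),\alpha)$, and $(0,\zeta(0),0)\in\Omega$ by Step 2. So the degree is $1$, and $\Phi(T,\cdot)$ has a zero for every $T$.

\step{4: The limit} Choose zeros with $T_n\to\infty$ whose initial parameters converge. As in Step 3, the limiting solution is global and $\delta$-close for all time. It satisfies $e\ge0$ and \eqref{eq:apriori} with $\z$ in place of $\zeta(T)$. By Lemma \ref{lem:trap}, $e\to0$, and so $\xi_i(t)\to z_i$. By Lemma \ref{lem:flow}, $\|u-\sigma\|\le\Gamma+\varkappa\to0$. Thus $u$ blows up at $\z$. \qed

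\section{Proof of Theorem \ref{thm:class} and completion of the proof of Theorem \ref{thm:main}}\label{sec:class}
The necessity part of Theorem \ref{thm:main} is contained in Theorem \ref{thm:class}, which we now prove.

\subsection{Convergence and admissibility}
We use Struwe's theorem \cite{St} in the following form; see \cite{BC}, \cite[Chapter 3]{DHR}, and \cite[Section 4]{Br}. \emph{If $u_n\ge0$, $J(u_n)$ is bounded, and $J'(u_n)\to0$, then along a subsequence $\|u_n-u_\infty-\sum_{i=1}^kB_{\theta_i^n}\|\to0$. Here $k\ge0$, $u_\infty\ge0$ solves $Lu_\infty=u_\infty^p$, $\mu_i^n\to0$, and $\vep_{ij}^n\to0$.} In this situation, $u_n^{p+1}dv_g\rightharpoonup u_\infty^{p+1}dv_g+\m\sum_i\delta_{\lim\xi_i^n}$.

\step{1: Trapping} Since $u(t_n)$ is bounded in $L^{p+1}$, $\mce$ is bounded below, and $\Gamma\to0$ by Lemma \ref{lem:flow}. Apply Struwe's theorem to $u(t_n)$. By \eqref{eq:meas}, $u_\infty=0$ and $\xi_i^n\to z_i$ after relabeling. Minimize $\|\phi-\sigma\|$ over a small fixed ball around $\theta^n$, in the product of the metrics $\mu^{-2}(d\mu^2+g)$. By \eqref{eq:gram}, the minimum is attained in the interior. Thus $u(t_n)$ is $\delta_n$-close with $\delta_n\to0$.

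It follows that $e$ decreases to $0$. For large $n$, \eqref{eq:trap} prevents the solution from ceasing to be $\delta$-close after time $t_n$, and \eqref{eq:mod} keeps $\mu_i>0$. Lemma \ref{lem:trap} then gives
\begin{equation}\label{eq:decay}
\varkappa\ls t^{-1/8},\qquad e\ls\Upsilon(t),\qquad d(\xi_i,z_i)\ls\Psi(\Upsilon(t)).
\end{equation}
In particular, $\|u-\sigma\|\to0$ and $u$ blows up at $\z$. From now on $t$ is large, and $o(1)$ refers to $t\to\infty$.

\step{2: The error is almost integrable} Let $\mathfrak e=\Lambda^q+\Gamma^2$. By \eqref{eq:mod} and \eqref{eq:R},
\begin{equation}\label{eq:mu}
c_1\frac{\dot\mu_i}{\mu_i}=-D_0F(\theta_i)+\sum_{j\ne i}D_{i0}I_{ij}+o(\omega_i+\vep_i)+O(\mathfrak e).
\end{equation}
If $N=3$, then $\mathfrak e\ls\Gamma^2$. If $N\ge4$, then $\Lambda\ls\Gamma^{\frac{N-2}{N-1}}$, and H\"older's inequality gives
\[\int_t^{2t}\Lambda^q\ls t\Big(\frac{e(t)}t\Big)^{\frac{q(N-2)}{2(N-1)}}\ls\begin{cases}(\log t)^{-1}&\text{if }N=4,\\t^{-1/N}&\text{if }N\ge5.\end{cases}\]
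So $\mathfrak e$ is integrable if $N\ne4$, and $\int^t\mathfrak e\ls\log\log t$ if $N=4$.

\step{3: The sign of $h$} Let $N\ge4$, and suppose that $\mca=\{i:h(z_i)<0\}$ is not empty. Let $i\in\mca$ attain $\min_{\mca}\mu_j$ at time $t$. Then \eqref{eq:sign} applies to all $j\ne i$, and $-D_0F(\theta_i)\gs\omega_i$. By \eqref{eq:mu},
\[\frac d{dt}\log\min_{j\in\mca}\mu_j\ge-C\mathfrak e\quad\text{a.e.}\]
Hence $\min_{\mca}\mu_j\gs(\log t)^{-C}$, contrary to \eqref{eq:decay}. So $\z$ is admissible when $N\ge4$.

\subsection{Rates}
\step{4: A lower bound} Let $\umu=\min_i\mu_i$. By \eqref{eq:sign} and \eqref{eq:mu}, $\frac d{dt}\log\umu\ge-C\omega(\umu)-C\mathfrak e$. The function $\lambda=\umu\exp(C\int^t\mathfrak e)\ge\umu$ therefore satisfies $\frac d{dt}\omega(\lambda)^{-1}\ls1$. We conclude that
\begin{equation}\label{eq:lower}
\omega(\umu)\gs t^{-1}\ \text{ if $\mathfrak e$ is integrable},\qquad\omega(\umu)\gs t^{-1}(\log t)^{-C}\ \text{ in all cases}.
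\end{equation}

\step{5: Upper bounds, and proof of (3)} We use the following remark. If $Y\ge0$ is locally Lipschitz, $Y\to0$, and $|\dot Y|\ls\Gamma^2$ a.e.\ on $\{Y>0\}$, then $Y\ls e$.

Let $N\ge4$ and let $K$ be large. By \eqref{eq:grad}, we have $\bmu^2\ls\Gamma$ whenever $\bmu^2>Ke$. By \eqref{eq:eps}, we have $\Lambda\ls\Gamma$ whenever $\vep>K\bom$. So the remark applies to $(\bmu^2-Ke)_+$ and $(\vep-K\bom)_+$, and gives
\begin{equation}\label{eq:upper}
\bmu^2\ls e\ls\Upsilon(t),\qquad\vep\ls\bom+e\ls t^{-\frac{N-2}N}.
\end{equation}
Together with \eqref{eq:decay}, this proves the upper bounds in (4). Moreover, by \eqref{eq:lower} and \eqref{eq:upper},
\[\frac{s_{ij}^2}{\mu_j^2}=\vep_{ij}^{-1/a}\frac{\mu_i}{\mu_j}\ge t^{\frac2N-\frac12+\frac{N-2}{2N}-o(1)}=t^{\frac1N-o(1)}.\]
Applying this with $\mu_j\ge\mu_i$ proves (3).

\step{6: Proof of (2)} First let $N\ge4$ and let the points be distinct. Then $\vep\ls\bmu^{N-2}=o(\bom)$, so \eqref{eq:pair} for the largest bubble gives $\Lambda\ls\Gamma$. It follows that $\mathfrak e\ls\Gamma^2$ and $e\ls\Gamma$, and hence $e\ls1/t$. The remark in Step 5 gives $\Lambda\ls1/t$. By \eqref{eq:lower}, all the $\mu_i$ are comparable, so $\vep_i=o(\omega_i)$.

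Next let $N\ge5$, and assume only that $z_i$ is not repeated. Then $\vep_i/\omega_i\ls\mu_i^{a-2}\bmu^a\to0$. For $N=5$, this uses $\mu_i\gs t^{-1/2}$ and $\bmu\ls t^{-3/10}$.

In both cases \eqref{eq:mu} becomes $c_1\dot\mu_i/\mu_i=-(2c_0h(z_i)+o(1))\omega_i+f$ with $f$ integrable. The function $\lambda=\mu_i\exp(c_1^{-1}\int_t^\infty f)=(1+o(1))\mu_i$ satisfies $\frac d{dt}\omega(\lambda)^{-1}\to4c_0h(z_i)/c_1$. By \eqref{eq:const}, this gives the limits in (2).

If $N\ge5$ and the points are distinct, then $\vep+\mcr_i\ls\bmu^3$. So \eqref{eq:mod} gives $|\dot\xi_i|\ls t^{-2}+t^{-1/2}\Gamma^2$, and $d(\xi_i,z_i)\ls t^{-1}$.

\step{7: Proof of (4)} Let $N\ge5$, and suppose that some point is repeated. Put $\mcd=\max_{z_i=z_j}d(\xi_i,\xi_j)$ and $\nu=\frac{N-4}{2(N-2)}<\frac12$. By \eqref{eq:trap}, $\mcd\ls e^\nu$. Fix a small $\eta>0$, and call a time \emph{slow} if $\Gamma\le\eta e$.

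At a slow time, $\bmu^2\simeq e$ by \eqref{eq:grad}. If $\mu_i=\bmu$, then \eqref{eq:pair} shows that $\vep_{ij}\gs\bmu^2$ for some $j$. By \eqref{eq:eps}, $\mu_j\simeq\bmu$ and $\vep_{ij}\simeq\bmu^2$. Hence $d(\xi_i,\xi_j)\simeq\bmu^{1-1/a}\simeq e^\nu$. This is small, so $z_i=z_j$. Thus
\begin{equation}\label{eq:slow}
\bmu^2\simeq e\quad\text{and}\quad\mcd\simeq e^\nu
\end{equation}
at all large slow times.

On an interval $(t',t)$ without slow times, $\Gamma\ls-\dot e/e$. So there the centers move by $O(e(t')^{1/2})$, and $|\frac d{dt}\log\bmu|\ls|\frac d{dt}\log e|$. If there were no slow times after some moment, we would get $e\ls1/t$ and $\mcd\ls t^{-1/2}\ls\umu$, contrary to (3). So for large $t$, the last slow time $t'\le t$ is also large. Then
\[e(t)^\nu\gs\mcd(t)\ge\mcd(t')-Ce(t')^{1/2}\gs e(t')^\nu.\]
Hence $e(t)\simeq e(t')$ and $\bmu(t)\simeq\bmu(t')$. This shows that \eqref{eq:slow} holds at \emph{all} large times.

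Finally, for large $t$, define $t'<t$ by $e(t')=Ke(t)$. By \eqref{eq:slow}, $K$ can be fixed so that $\mcd(t')\ge2\mcd(t)$. Then
\[e(t)^\nu\ls\int_{t'}^t\bmu\Gamma\ls e(t)\,(t-t')^{1/2}\le e(t)\,t^{1/2}.\]
So $e(t)\gs t^{-\frac{N-2}N}$. Together with \eqref{eq:decay} and \eqref{eq:slow}, this proves (4).

\step{8: Dimension three} Here $\Lambda\ls\Gamma$, so the remark in Step 5 gives $\Lambda\ls e\ls1/t$. By \eqref{eq:lower}, $\mu_i\simeq1/t$ for all $i$. Then $\vep\ls1/t$ forces the points to be distinct. Put $y_i=(t\mu_i)^{1/2}\simeq1$ and $\tau=\log t$. By \eqref{eq:mu}, \eqref{eq:F3}, Lemma \ref{lem:two}, and \eqref{eq:const},
\[2\frac{dy_i}{d\tau}=-y_i^2\pa_i\Pi(y)+o(1)+f_i,\qquad\Pi(y):=-\frac{256}{15}\,y\cdot\M(\z)y-\sum_i\log y_i,\]
with $f_i\in L^1(d\tau)$.

Every limit of time translates of $y$ is an entire orbit of the gradient system $2y_i'=-y_i^2\pa_i\Pi$, and lies in a compact subset of $(0,\infty)^k$. So $\Pi$ has a critical point $y_*$. All entries of $\M(\z)y_*$ are negative. Pairing with a positive eigenvector for the largest eigenvalue, we see that $\M(\z)$ is negative definite. Thus $\z$ is admissible. Moreover, $\Pi$ is strictly convex, so $y_*$ is its only critical point and the only such entire orbit. Hence $y\to y_*$, which is (1).

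\subsection{Pointwise estimate}
It remains to prove \eqref{eq:ptw}. Let $|\cdot|_r$ be the $L^r$-norm for the measure $\sigma^{p+1}dv_g$, whose mass is bounded. Put $\mck f=\sigma^{-1}L^{-1}(\sigma^pf)$. The function $w=\mck f$ solves
\[-\mathrm{div}(\sigma^2\nabla w)+\sigma(L\sigma)w=f\sigma^{p+1}.\]
Here $L\sigma>0$, and for all $w$ we have the Sobolev inequality
\[|w|_{p+1}^2\ls\|\sigma w\|^2=\int\big(\sigma^2|\nabla w|^2+\sigma(L\sigma)w^2\big),\]
with a constant independent of $t$. The usual tests with powers and truncations of $w$ therefore give, uniformly in $t$,
\begin{equation}\label{eq:K}
|\mck f|_r\le C_r|f|_{\frac{Nr}{N+2r}}\quad(p+1\le r<\infty),\qquad|\mck f|_\infty\ls|f|_N.
\end{equation}

Since $|\dot\theta|\ls\Gamma\to0$, we have $\sigma(t')/\sigma(t)\to1$ uniformly for $|t-t'|\le1$. From $u_t\le Cu$ and $(\exp(-t)\phi)_t=-\exp(-t)u$, we get
\[u(t)\ls\int_{t-1}^tu\ls\phi(t-1).\]
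Thus $v=u/\sigma$ satisfies $v(t)\ls(\mck v^p)(t-1)$. Now $v^p\ls1+|v-1|^{p-1}v$ and $|v-1|_{p+1}\ls\|u-\sigma\|\to0$. By \eqref{eq:K} and H\"older's inequality, for each finite $r\ge p+1$ and all large $t$,
\[|v(t)|_r\le C_r+\tfrac12|v(t-1)|_r.\]
So $v$ is bounded in each of these norms. The function $v^p-\sigma^{-p}L\sigma$ tends to $0$ in $|\cdot|_{(p+1)/p}$, and hence in $|\cdot|_N$ by interpolation. By \eqref{eq:K},
\[\phi/\sigma-1=\mck(v^p-\sigma^{-p}L\sigma)\to0\quad\text{uniformly}.\]

Fix $\tau\in(0,1)$. Since $u=\phi-\phi_t$, the time averages of $u$ over $[t-\tau,t]$ and $[t,t+\tau]$ are both $(1+o(1))\sigma(t)$. As $u_t\le Cu$, it follows that
\[\exp(-C\tau)-o(1)\le v(t)\le\exp(C\tau)+o(1).\]
Letting $\tau\to0$ proves \eqref{eq:ptw}. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}
We regard $u_\infty$ as one more bubble, which has size $1$ and no parameters. Set
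\[B_\infty=U_\infty=u_\infty,\qquad\sigma=u_\infty+\sum_iU_i,\qquad\vep_{i\infty}=\mu_i^a,\qquad I_{i\infty}=\int B_i^pu_\infty=(bu_\infty(\xi_i)+o(1))\mu_i^a,\]
and $e=\mce(u)-J(u_\infty)-k\m/N$. We have $U_\infty=L^{-1}B_\infty^p$, $B_\infty\simeq B_{1,\xi}$, and $|\nabla U_\infty|\ls1$. So Lemma \ref{lem:kernel} and Lemma \ref{lem:two}(i) apply to the new index, with $s_{i\infty}\simeq1$. Consequently, Proposition \ref{prop:exp}(a)--(c) hold once $j=\infty$ is included in $\vep_i$, $\vep$, and $\mcf$, and $J(u_\infty)$ is added in (c).

Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of eigenfunctions for the eigenvalues $\lambda_l<p$ of $L\varphi=\lambda u_\infty^{p-1}\varphi$. By assumption, $p$ is not an eigenvalue, so $J''(u_\infty)$ is coercive on their orthogonal complement. The $\varphi_l$ are asymptotically orthogonal to the $U_i$ and $Z_{in}$, and
\[J''(\sigma)\varphi_l=(1-p/\lambda_l)L\varphi_l+o(1).\]
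In the proof of Proposition \ref{prop:exp}(d), we now also take the weak limit of $w$ on $M$. This shows that (d) holds with the $\varphi_l$ added to the list $U_1,\dots,U_k$. Hence \eqref{eq:pair}, \eqref{eq:e}, and \eqref{eq:mod} remain valid. Struwe's theorem applies as before, and the absolutely continuous part of the limit measure identifies $u_\infty$.

\medskip\noindent\textsc{Proof of (1).} If $N\le5$, then $\omega_i=o(\vep_{i\infty})$, and \eqref{eq:sign} holds for $j=\infty$. So the induction that gave \eqref{eq:eps} now gives $\Lambda\ls\Gamma$. Thus $e\ls\Gamma$ and $\bmu\ls\Gamma^{2/3}$ for small $\Gamma$. It follows that $\varkappa^3\ls\Gamma$ and $\bmu\Gamma\ls e^{-1/3}\Gamma^2$, so \eqref{eq:trap} holds with $\Psi(e)=e^{2/3}$. As in Step 1 of Section \ref{sec:class}, a solution with the stated limit is $\delta$-close for all large times, and $\bmu\to0$. On the other hand, $q=2$, so \eqref{eq:mu} gives $\frac d{dt}\log\umu\ge-C\Gamma^2$. Then $\umu$ is bounded away from $0$, a contradiction.

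\medskip\noindent\textsc{Proof of (2).} If $N\ge6$, then $\vep_{i\infty}\ls\omega_i$. We remove the index $\infty$ from $\vep_i$ and $\vep$ again, and replace $F(\theta_i)$ by $F(\theta_i)-I_{i\infty}$. By Lemma \ref{lem:two}(i) and \eqref{eq:const}, the new function satisfies \eqref{eq:F1}, \eqref{eq:F2}, and $|\nabla_\xi F|\ls\omega$, with $h$ replaced by $h-10u_\infty$ when $N=6$. (This combination also governs elliptic blow-up in dimension six \cite{Dr}.) The errors $\mcr$ and $\mcr_i$ still obey the upper bounds in \eqref{eq:R}. Apart from the estimate $O(t^{-1})$, Sections \ref{sec:grad}, \ref{sec:mod}, and \ref{sec:class} used them only through these bounds. So those sections apply without change.

In Section \ref{sec:exist}, we add the $\varphi_l$ to the $U_i$ in the definitions of $Y_i$ and $\Phi$, so that $\alpha\in\R^{k+m}$. Since $|L\varphi_l|\ls u_\infty^p\le v_0$, the initial data remain positive; they are of class $C^3$, which suffices. The quadratic form
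\[\frac1p\int v_0^{\frac1p-1}v_1^2-\int v_1L^{-1}v_1\]
is diagonal up to $o(1)$ in the basis $B_i^p$, $L\varphi_l$. Its new diagonal entries are $\lambda_l/p-1+o(1)<0$. Hence \eqref{eq:init} holds, and Steps 2--4 of that section are unchanged. \qed

\end{document}
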